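\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HTP}{HTP}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{inthm}{Theorem}
\newtheorem{inconj}[inthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
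\newtheorem{exmp}[thm]{Example}
\newtheorem{indefn}[inthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A dichotomy for root-finding in orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $f\in\Z[X]$ and consider the problem of deciding whether $f$ has a root in a given order. Spelier conjectured that for separable $f$ this problem is either solvable in polynomial time or NP-complete. We prove the conjecture, with an effective criterion separating the two cases. For $\deg f<23^3$ we show that every non-trivial case is NP-complete except those equivalent to $X^{2^r}+1$; a positive answer to a question of Tate on group schemes over $\Z$ would extend this to all degrees. If $f$ is not equivalent to a separable polynomial, we show that the problem is Turing equivalent to Hilbert's Tenth Problem over an explicit finite set of number fields. The main step uses Minkowski's theorem to turn a cyclic operation on the roots of $f$ into a Mal'tsev operation.
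\end{abstract}

\maketitle

\section{Introduction}

An \emph{order} is a commutative ring that is free of finite rank as a $\Z$-module. As input to an algorithm, it is described by the structure constants of a basis. We write $Z_A(f)$ for the set of roots of $f\in\Z[X]$ in a ring $A$. This paper is about the following problem, introduced by Spelier \cite{Spe}.

\begin{indefn}
For fixed $f\in\Z[X]$, the problem $\Pi_f$ takes an order $A$ and asks whether $Z_A(f)\neq\varnothing$.
\end{indefn}

Replacing a non-zero $f$ by its largest monic divisor does not change $\Pi_f$ \cite[Lemma~3.6]{Spe}, and constant $f$ are of no interest. So \emph{throughout the paper $f$ is monic and non-constant}. Put $R_f=\Z[X]/(f)$. As in \cite{Spe}, we call $f$ and $g$ \emph{equivalent}, written $f\sim g$, if $f$ has a root in $R_g$ and $g$ has a root in $R_f$. In that case $\Pi_f=\Pi_g$.

Spelier showed that $\Pi_f\in\NP$ when $f$ is separable, and made the following conjecture.

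\begin{inconj}[{\cite[Conjecture~3]{Spe}}]\label{conj}
For every separable $f$, the problem $\Pi_f$ is in $\P$ or is NP-complete.
\end{inconj}

He proved it for $\deg f\leq3$, and proved NP-completeness for a set of polynomials of density $1$ in each degree $n\geq2$. He also deduced $\Pi_{X^n+1}\in\P$ from the algorithm of Lenstra and Silverberg for roots of unity \cite{LS17}. We prove the conjecture in general. The dividing line is described by two notions adapted from constraint satisfaction.

\begin{indefn}
A \emph{core} of $f$ is a monic divisor of $f$ of least degree among those having a root in $R_f$. A separable polynomial $g$ with $D=Z_{\Qb}(g)$ is \emph{Mal'tsev} if there is $M\in\Z[X,Y,Z]$ with
\[
M(D^3)\subset D,\qquad M(a,b,b)=M(b,b,a)=a\quad\text{for all }a,b\in D.
\]
\end{indefn}

For instance, $X^n+1$ is Mal'tsev, with $M=XY^{2n-1}Z$.

\begin{inthm}[Theorem~\ref{thm:dich}]\label{in:dich}
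Suppose that $f$ has a separable core $g$. If $g$ is Mal'tsev, then $\Pi_f\in\P$. Otherwise $\Pi_f$ is NP-complete. In particular, Conjecture~\ref{conj} is true.
\end{inthm}

One can decide from $f$ which case occurs (Remark~\ref{rem:eff}). The first case is very restrictive, and for irreducible polynomials we can replace density $1$ by a finiteness statement.

\begin{inthm}[Theorem~\ref{thm:disc}]\label{in:disc}
Let $f$ be irreducible of degree $n$, and let $d\mid n$ be the greatest common divisor of the coefficients of $f'$. If $|\Delta(f)|\neq d^n$, then $\Pi_f$ is NP-complete. In each degree this covers all but finitely many irreducible $f$, up to translation.
\end{inthm}

Next, we extend the explicit classification from degree at most $3$ to degree at most $12166$.

\begin{inthm}[Theorem~\ref{thm:list}]\label{in:list}
Let $f$ be separable of degree $n$.
\begin{enumerate}
\item Suppose $n<23^3=12167$. Then $\Pi_f\in\P$ if $f\sim X^{2^r}+1$ for some $r\geq0$, and $\Pi_f$ is NP-complete otherwise.
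\item Suppose that $f$ is irreducible and that $p^3\nmid n$ for all primes $p\geq23$. Then $\Pi_f\in\P$ if $f=(X+k)^{2^r}+1$ with $k\in\Z$ and $r\geq0$, and $\Pi_f$ is NP-complete otherwise.
\end{enumerate}
\end{inthm}

\begin{rem}
Tate asked whether $\Z/p\Z$ and $\mu_p$ are the only simple finite flat commutative group schemes over $\Z$; see \cite{DS25}. If so, Theorem~\ref{in:list} holds with no condition on $n$. We have not been able to remove these conditions otherwise. Theorems~\ref{in:dich} and~\ref{in:disc} do not depend on Tate's question.
\end{rem}

It remains to treat non-separable cores. Write $\HTP(K)$ for the problem of deciding whether a finite system of polynomial equations over a number field $K$ has a solution in $K$. Spelier reduced $\HTP(\Q(i))$ to $\Pi_{(X^2+1)^2}$. We generalise this to all remaining $f$, and prove a converse.

\begin{inthm}[Theorem~\ref{thm:htp}]\label{in:htp}
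Suppose that $f$ has a non-separable core $g$, and let $K_1,\dots,K_s$ be the number fields defined by the repeated irreducible factors of $g$. Then each $\HTP(K_i)$ reduces to $\Pi_f$, and $\Pi_f$ is decidable with oracles for $\HTP(K_1),\dots,\HTP(K_s)$.
\end{inthm}

A recent preprint of Bhargava and Burungale \cite[Corollaries~1.1 and~1.4]{BB} shows that $\HTP(K)$ is undecidable if $K$ is totally real, or if the $abc$ conjecture holds over $K$. Given their result, $\Pi_f$ is undecidable as soon as one $K_i$ is totally real, for example for $f=(X^2-2)^2$. Under $abc$ for number fields, every $\Pi_f$ is then in $\P$, NP-complete or undecidable.

\subsection{Overview of the paper}
The reductions in \cite{Spe} are tailored to the Galois group and discriminant of $f$. We instead study all operations on the roots of $f$ that are given by integer polynomials, following the algebraic approach to constraint satisfaction \cite{BJK}. The dichotomy theorem of Bulatov and Zhuk does not apply directly, because membership of an order is an implicitly given constraint of unbounded arity, and we do not use it. We do use the cyclic term theorem of Barto and Kozik, which is recalled in Section~\ref{sec:clones}.

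In Section~\ref{sec:algo} we solve $\Pi_f$ in polynomial time for Mal'tsev $f$. We use the method of Bulatov and Dalmau \cite{BD}, after cutting an order into congruence conditions that each take boundedly many values on the roots.

In Section~\ref{sec:hard} we show that $\Pi_f$ is NP-complete unless the core has a cyclic operation. We then show that a cyclic operation is bijective in each variable on any set of roots that it preserves and that is connected by congruences. By Minkowski's theorem the connected components are defined over $\Z$, and Theorem~\ref{in:dich} follows.

In Section~\ref{sec:list} we relate Mal'tsev polynomials to torsors under finite flat group schemes, and prove Theorems~\ref{in:disc} and~\ref{in:list}. Section~\ref{sec:htp} contains the proof of Theorem~\ref{in:htp}.

\section{Cores and polymorphisms}\label{sec:clones}

We call $f$ \emph{minimal} if every root of $f$ in $R_f$ has minimal polynomial $f$, or equivalently generates the $\Q$-algebra $R_f\otimes\Q$.

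\begin{lem}\label{lem:core}
A core $g$ of $f$ is minimal and equivalent to $f$.
\end{lem}
\begin{proof}
By definition there are ring homomorphisms $R_f\to R_g\to R_f$. The minimal polynomial of an element of $Z_{R_g}(g)$ is a monic divisor of $g$ in $\Z[X]$. It has a root in $R_g$, hence in $R_f$, so it equals $g$.
\end{proof}

For separable $f$ we write $n=\deg f$ and $D=Z_{\Qb}(f)$. We let $L=\Q(D)$, with ring of integers $\O$, and we write $\Zb$ for the ring of all algebraic integers.

\begin{defn}
A $k$-ary \emph{polymorphism} of $f$ is a map $t\colon D^k\to D$ given by an element of $\Z[X_1,\dots,X_k]$. An operation $t$ is \emph{idempotent} if $t(a,\dots,a)=a$ for all $a$. It is \emph{cyclic} if it is idempotent, $k\geq2$, and $t(a_1,\dots,a_k)=t(a_2,\dots,a_k,a_1)$ for all $a_1,\dots,a_k$.
\end{defn}

The order $R_f^{\otimes k}=\Z[X_1,\dots,X_k]/(f(X_1),\dots,f(X_k))$ is reduced, so it is a ring of functions on $D^k$. The roots of $f$ in it are exactly the $k$-ary polymorphisms.

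The idempotent polymorphisms form a \emph{clone}: they include the projections and are closed under composition. The next theorem combines the cyclic term theorem \cite{BK} with a result of Bulatov and Jeavons \cite{BJ}; see also the account in \cite{BBBKZ}.

\begin{thm}\label{thm:cyclic}
Let $\mathcal C$ be a clone of idempotent operations on a non-empty finite set $D$, containing no cyclic operation. Then there are disjoint non-empty sets $D_0,D_1\subset D$ such that every $k$-ary $t\in\mathcal C$ has an index $i$ with
\[
t(D_{e_1}\times\dots\times D_{e_k})\subset D_{e_i}\quad\text{for all }e\in\{0,1\}^k.
\]
\end{thm}

\begin{rem}\label{rem:eff}
A core of $f$ is computable. Indeed, $R_f\otimes\Q$ is a product of rings $K[\varepsilon]/(\varepsilon^e)$, so the roots in it of a divisor of $f$ form a finite union of affine subspaces, and one can test whether these meet $R_f$. The Mal'tsev property is decidable as well. A map $D^3\to D$ is a polymorphism exactly when its interpolating polynomial of degree less than $n$ in each variable has coefficients in $\Z$.
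\end{rem}

\section{Positive results for Mal'tsev polynomials}\label{sec:algo}

In this section $f$ is separable and Mal'tsev, and we fix a corresponding polynomial $M$. We can evaluate $M$ in any commutative ring, compatibly with ring homomorphisms. Call $S\subset D^k$ \emph{closed} if $M(S^3)\subset S$. For a subring $A\subset\O^k$, the set $Z_A(f)=A\cap D^k$ is closed.

Closed sets can be exponentially large, so we store them by the compact representations of \cite{BD}. The first two lemmas adapt the procedures of that paper.

\begin{defn}
A \emph{fork} of $S\subset D^k$ is a triple $(i,a,b)$ for which there are \emph{witnesses} $u,v\in S$ that agree in the coordinates before $i$ and have $u_i=a$, $v_i=b$. We allow $a=b$. A \emph{frame} of $S$ is a subset with the same forks and at most $2kn^2$ elements.
\end{defn}

Any subset with the same forks can be trimmed to a frame by keeping two witnesses per fork. Below, rings are given by finite presentations of their additive groups together with structure constants, and homomorphisms by matrices.

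\begin{lem}\label{lem:list}
Let $A\subset\O^k$ be a subring, $S\subset Z_A(f)$ a closed set and $w\colon A\to Q$ a ring homomorphism. Given a frame $F$ of $S$, we can list $w(S)$, with a preimage in $S$ of each value. At each stage the time used is polynomial in the input size and the number of values found so far.
\end{lem}
\begin{proof}
We first show that $F$ generates $S$ under $M$. Let $x\in S$; then $F\neq\varnothing$. Suppose that we have generated some $y$ agreeing with $x$ before coordinate $i$. The fork $(i,y_i,x_i)$ has witnesses $u,v\in F$, and $M(y,u,v)$ agrees with $x$ up to and including coordinate $i$. By induction we generate $x$.

Hence $w(F)$ generates $w(S)$. Start from $w(F)$, store one preimage per value, and apply $M$ to triples of stored preimages until no new value appears.
\end{proof}

\begin{lem}\label{lem:equal}
Fix a constant $C$. Let $A,S$ be as above, and let $h,h'\colon A\to Q$ be ring homomorphisms that each take at most $C$ values on $S$. From a frame of $S$ we can compute a frame of $S'=\{x\in S\mid h(x)=h'(x)\}$ in polynomial time.
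\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:list} to $x\mapsto(h(x),h'(x),x_i,x_j)$. This lets us search any closed subset of $S$ with a known frame, in polynomial time, for an element with up to two prescribed coordinates. We may also require the element to lie in $S'$.

Given $x\in S$, let $S_x^{(j)}$ be the closed set of elements of $S$ agreeing with $x$ in the first $j$ coordinates. We compute frames of these sets successively, starting from $S_x^{(0)}=S$. The forks $(i,a,b)$ of $S_x^{(j)}$ with $i\leq j$ are witnessed by $x$. For each fork $(i,a,b)$ of $S_x^{(j-1)}$ with $i>j$, with witnesses $u,v$, search for $y\in S_x^{(j-1)}$ with $y_j=x_j$ and $y_i=a$. If there is none, the triple is not a fork of $S_x^{(j)}$. Otherwise $y$ and $M(y,u,v)$ witness it in $S_x^{(j)}$.

Now take any triple $(i,a,b)$. Search for $x\in S'$ with $x_i=a$, and then for $y\in S_x^{(i-1)}\cap S'$ with $y_i=b$. If both searches succeed, then $x,y$ witness a fork of $S'$. Conversely, suppose that $(i,a,b)$ has witnesses $u,v\in S'$. Then the first search succeeds, and whichever $x$ it returns, $M(x,u,v)$ is a valid $y$.
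\end{proof}

To apply this we need a bound $C$. A finite ring may contain many roots of $f$, and we cannot afford to split it into local rings, since that requires factoring integers. The next lemma splits it only as far as needed. Put $\Delta=\Delta(f)$, $r=[L:\Q]$ and $C=\max(n,|\Delta|^{3r})$.

\begin{lem}\label{lem:split}
Let $A,S$ be as above, and let $h\colon A\to Q$ be a homomorphism to a finite ring whose additive group is generated by $r$ elements. From a frame of $S$ we can compute in polynomial time a decomposition $Q=\prod_jQ_j$ such that the image of $S$ in each $Q_j$ has at most $C$ elements.
\end{lem}
\begin{proof}
Choose $v\in\Z[X]$ with $vf'\equiv\Delta\bmod f$, and $q\in\Z[X,Y]$ with
\[
f(Y)-f(X)=(Y-X)\bigl(f'(X)+(Y-X)q(X,Y)\bigr).
\]
Any two roots $x,y$ of $f$ in a commutative ring then satisfy
\begin{equation}\label{eq:roots}
(y-x)\bigl(\Delta+(y-x)z\bigr)=0,\qquad\text{where }z=v(x)q(x,y).
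\end{equation}
Using greatest common divisors, write $Q=Q_0\times Q'$ with $\Delta$ nilpotent in $Q_0$ and invertible in $Q'$. If $x,y\in Z_{Q_0}(f)$ are congruent modulo $\Delta^2$, the second factor in \eqref{eq:roots} is $\Delta$ times a unit, so $\Delta(y-x)=0$. There are at most $|\Delta|^{2r}$ classes modulo $\Delta^2$, and at most $|\Delta|^r$ elements killed by $\Delta$. So $|Z_{Q_0}(f)|\leq C$.

Start listing the image of $S$ in $Q'$ by Lemma~\ref{lem:list}. If the list ends with at most $n$ values, we are done. Otherwise stop at $n+1$ values. They are roots of $f$, so by the factor theorem two of them, $x\neq y$, have a difference that is not a unit. Put $\epsilon=-(y-x)z/\Delta$. By \eqref{eq:roots} we have $(y-x)\epsilon=y-x$. Hence $\epsilon^2=\epsilon$ and $\epsilon\neq0,1$. Split $Q'$ using $\epsilon$, and repeat on both factors. At most $\log_2|Q|$ splittings occur in total.
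\end{proof}

\begin{algo}\label{algo}
The input is a $\Z$-basis of a subring $A\subset\O^t$, with $t\geq1$. Let $A_k$ be its projection to the first $k$ coordinates, and $S_k=Z_{A_k}(f)$. List $S_1$. For $k=1,\dots,t-1$, turn a frame $F$ of $S_k$ into a frame of $S_{k+1}$ as follows.
\begin{enumerate}
\item Compute the projection $B\subset\O$ of $A$ to coordinate $k+1$, its ideal $I=\{y\mid(0,y)\in A_{k+1}\}$, and $Q=B/I$. Compute the ring homomorphism $\eta\colon A_k\to Q$ for which
\[
A_{k+1}=\{(x,y)\in A_k\times B\mid\eta(x)=y+I\}.
\]
\item Trim $F\times Z_B(f)$ to a frame of $S_k\times Z_B(f)$.
\item If $I\neq0$, decompose $Q=\prod_jQ_j$ by applying Lemma~\ref{lem:split} to $\eta$ and $S_k$. If $I=0$, use $Q$ as the only factor.
\item For each $j$ in turn, use Lemma~\ref{lem:equal} to impose that $\eta(x)$ and $y+I$ have the same image in $Q_j$.
\end{enumerate}
\end{algo}

\begin{thm}\label{thm:easy}
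If $f$ is separable and Mal'tsev, then $\Pi_f\in\P$.
\end{thm}
\begin{proof}
Let $A$ be a non-zero order. As in \cite[Algorithm~3.1]{Spe}, we compute in polynomial time the maximal separable subalgebra of $A\otimes\Q$ as a product of number fields $\prod_{i=1}^tK_i$ \cite{LS18}, and the sets $Z_{K_i}(f)$ \cite{Len}. If one of these sets is empty, the answer is no. Otherwise let $K_i'\subset K_i$ be the field generated by $Z_{K_i}(f)$. We find an embedding $K_i'\to L$ by trying the at most $n^n$ maps $Z_{K_i}(f)\to D$. The subring $A\cap\prod_iK_i'$ contains $Z_A(f)$ and embeds in $\O^t$. So we may assume $A\subset\O^t$.

Run Algorithm~\ref{algo}, and answer yes if the last frame is non-empty. The data in step (1) are obtained directly from $A$ by linear algebra over $\Z$, so they have polynomial size. If $I\neq0$, then $Q$ is finite and additively generated by $r$ elements. If $I=0$, then $Q$ is a domain and contains at most $n$ roots of $f$. In both cases the maps in step (4) take at most $C$ values on $S_k\times Z_B(f)$. Hence every step takes polynomial time. The frames keep size at most $2tn^2$ throughout.
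\end{proof}

\section{NP-completeness and the dichotomy}\label{sec:hard}

\subsection{Polynomials without a cyclic polymorphism}
A single reduction suffices for all $f$. It is the usual encoding of a satisfiability problem by identities between polymorphisms (compare \cite{BBKO}). The point is that such identities cut out an order.

\begin{prop}\label{prop:hard}
If $f$ is separable and minimal and has no cyclic polymorphism, then $\Pi_f$ is NP-complete.
\end{prop}
\begin{proof}
We have $\Pi_f\in\NP$ by \cite[Theorem~3.4]{Spe}. We reduce from positive 1-in-3-SAT, which is NP-complete \cite{Sch78}. An instance consists of a set $U$ of variables and a set $\Gamma$ of triples of variables. One asks for a truth assignment making exactly one entry of each triple true.

Let $A$ be the set of tuples $((b_u),(t_\gamma))$ in $(R_f^{\otimes2})^U\times(R_f^{\otimes3})^\Gamma$ such that for every $\gamma=(u_1,u_2,u_3)\in\Gamma$ we have
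\begin{equation}\label{eq:minor}
t_\gamma(Y,X,X)=b_{u_1},\qquad t_\gamma(X,Y,X)=b_{u_2},\qquad t_\gamma(X,X,Y)=b_{u_3},
\end{equation}
where $X,Y$ are the generators of $R_f^{\otimes2}$. Substitutions are ring homomorphisms, so $A$ is a subring, and hence an order. Its structure constants can be computed in polynomial time.

Given a satisfying assignment, put $b_u=Y$ if $u$ is true and $b_u=X$ otherwise. Put $t_\gamma=X_i$, where $i$ is the position of the true entry of $\gamma$. This is a root of $f$ in $A$.

Conversely, a root of $f$ in $A$ is a tuple of polymorphisms satisfying \eqref{eq:minor}. For a polymorphism $t$, put $\hat t(a)=t(a,\dots,a)$. The minimal polynomial of $\hat t\in R_f$ has zero set $\hat t(D)$, so $\hat t$ permutes $D$ by minimality. Its inverse is one of its iterates, and hence a polymorphism. By \eqref{eq:minor} we have $\hat t_\gamma=\hat b_{u_j}$. So replacing every $t$ in the tuple by $\hat t^{-1}\circ t$ preserves \eqref{eq:minor} and makes all entries idempotent.

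Apply Theorem~\ref{thm:cyclic} to the idempotent polymorphisms, and choose $a_0\in D_0$ and $a_1\in D_1$. Declare $u$ true if $b_u(a_0,a_1)\in D_1$. If $i$ is the index that the theorem attaches to $t_\gamma$, then \eqref{eq:minor} shows that $u_j$ is true exactly when $j=i$.
\end{proof}

\subsection{Polynomials with a cyclic polymorphism}
Let $B\subset\Zb$ be finite and non-empty. For a maximal ideal $\p$ of $\Zb$, a \emph{$\p$-class} of $B$ is an equivalence class of $B$ under congruence modulo $\p$. We call $B$ \emph{connected} if any two of its elements are joined by a chain in $B$ in which consecutive elements are congruent modulo some $\p$, which may vary along the chain. Polynomials over $\Zb$ preserve congruences, so they send connected sets to connected sets.

The arguments below are inspired by tame congruence theory, in particular by twin polynomials and by the existence of Mal'tsev terms in finite solvable Taylor algebras \cite{HM,BKS}. We need none of its results.

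\begin{lem}\label{lem:twin}
Let $B,Y\subset\Zb$ be finite with $B$ connected, and let $t\in\Zb[X,T_1,\dots,T_k]$ satisfy $t(Y\times B^k)\subset Y$. If $t(\cdot,\mathbf b)$ permutes $Y$ for one $\mathbf b\in B^k$, then it does so for all $\mathbf b\in B^k$.
\end{lem}
\begin{proof}
By connectedness it suffices to pass from $\mathbf b$ to some $\mathbf b'\equiv\mathbf b\bmod\p$. The quotients
\[
\frac{t(x,\mathbf b)-t(y,\mathbf b)}{x-y}\qquad(x,y\in Y,\ x\neq y)
\]
are values of a polynomial over $\Zb$ in $x,y,\mathbf b$. If $t(\cdot,\mathbf b)$ permutes $Y$, their product is $1$, so each is a unit. The quotients for $\mathbf b'$ are congruent to them modulo $\p$, and are therefore non-zero.
\end{proof}

\begin{prop}\label{prop:latin}
Let $B\subset\Zb$ be connected, and let $c\in\Zb[X_1,\dots,X_\ell]$ define a cyclic operation $B^\ell\to B$. Then
\begin{enumerate}
\item $c(\cdot,\mathbf b)$ permutes $B$ for every $\mathbf b\in B^{\ell-1}$;
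\item for each $\p$, all $\p$-classes of $B$ have the same size.
\end{enumerate}
\end{prop}
\begin{proof}
We first note that (1) implies (2). By cyclicity $c$ is then also bijective in its second variable. So for $a,b\in B$ there is $y\in B$ with $c(a,y,a,\dots,a)=b$. The map $c(\cdot,y,a,\dots,a)$ injects the $\p$-class of $a$ into that of $b$, and (2) follows by symmetry.

For $a\in B$ put $\rho_a(X)=c(X,a,\dots,a)$. We claim that $\rho_a$ permutes the $\p$-class of $a$, for every $\p$. It maps this class to itself, and we may assume that the class contains some $b\neq a$. Let $\lambda_i=(\partial c/\partial X_i)(a,\dots,a)$. With $b$ in position $i$ we have
\[
\frac{c(a,\dots,b,\dots,a)-a}{b-a}\equiv\lambda_i,\qquad
1=\frac{c(b,\dots,b)-a}{b-a}\equiv\sum_i\lambda_i\pmod\p.
\]
By cyclicity the first quotient does not depend on $i$. So $\ell\lambda_1\equiv1$, and $\lambda_1\notin\p$. For distinct $x,y$ in the class we have $(\rho_a(x)-\rho_a(y))/(x-y)\equiv\lambda_1$, which proves the claim.

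We now prove (1) by induction on $|B|$. Let $e_a$ be the $|B|!$-fold iterate of $\rho_a$, and $Y_a=e_a(B)$. Then $e_a(x)$ is a polynomial in $x$ and $a$, and $e_a$ is the identity on $Y_a$. By the claim, $Y_a$ contains the $\p$-class of $a$ for every $\p$.

Fix $a$. If $Y_a=B$, then $\rho_a$ permutes $B$, and (1) follows from Lemma~\ref{lem:twin}. Suppose that $Y_a\neq B$. The set $Y_a$ is connected, and $e_a\circ c$ is a cyclic operation on it. By induction, its $\p$-classes have a common size $s_\p$.

Let $b\in B$. For $u\in B$, the map $e_b\circ e_u$ sends $Y_b$ to itself, and for $u=b$ it is the identity there. By Lemma~\ref{lem:twin} it also permutes $Y_b$ for $u=a$. Thus $e_a$ is injective on $Y_b$, and so it injects the $\p$-class of $b$ in $B$ into a $\p$-class of $Y_a$. We conclude that every $\p$-class of $B$ has at most $s_\p$ elements. Hence every $\p$-class of $Y_a$ is an entire $\p$-class of $B$. This holds for all $\p$, so connectedness gives $Y_a=B$, a contradiction.
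\end{proof}

We call the maximal connected subsets $B_1,\dots,B_s$ of $D$ the \emph{blocks} of $f$.

\begin{lem}\label{lem:blocks}
The polynomials $f_i=\prod_{a\in B_i}(X-a)$ lie in $\Z[X]$, and $R_f\cong\prod_iR_{f_i}$. Every idempotent $k$-ary polymorphism maps $B_i^k$ into $B_i$.
\end{lem}
\begin{proof}
By Minkowski's theorem $\Gal(L/\Q)$ is generated by the inertia groups of the finite primes. An element of the inertia group at $\p$ preserves every $\p$-class, hence every block. So $f_i\in\Z[X]$. Elements of different blocks differ by units, so the $f_i$ have pairwise resultants $\pm1$, and the Chinese remainder theorem applies. Finally, for an idempotent polymorphism $t$, the set $t(B_i^k)$ is connected and contains $B_i$.
\end{proof}

\begin{prop}\label{prop:malt}
A separable polynomial with a cyclic polymorphism is Mal'tsev.
\end{prop}
\begin{proof}
Let $c\in\Z[X_1,\dots,X_\ell]$ define a cyclic polymorphism. Let $\rho^*(X,Y)$ be the $(n!-1)$-fold iterate of $X\mapsto c(X,Y,\dots,Y)$. By Proposition~\ref{prop:latin}, the map $\rho^*(\cdot,b)$ is inverse to $c(\cdot,b,\dots,b)$ on the block of $b$, and it fixes $b$. So the polymorphism
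\[
M_0(X,Y,Z)=c\bigl(\rho^*(X,Y),\rho^*(Z,Y),Y,\dots,Y\bigr)
\]
satisfies $M_0(a,b,b)=M_0(b,b,a)=a$ whenever $a,b$ lie in the same block. Using the idempotents of $R_f\cong\prod_iR_{f_i}$, choose $\chi\in\Z[X,Y]$ with value $1$ on pairs in the same block and $0$ on the rest of $D^2$. Then
\[
M=\chi(X,Y)\bigl(\chi(Y,Z)M_0+(1-\chi(Y,Z))Z\bigr)+(1-\chi(X,Y))X
\]
has the required properties on all of $D$.
\end{proof}

\begin{thm}\label{thm:dich}
Suppose that $f$ has a separable core $g$. If $g$ is Mal'tsev, then $\Pi_f\in\P$. Otherwise $\Pi_f$ is NP-complete.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:core}, $\Pi_f=\Pi_g$ and $g$ is minimal. If $g$ is Mal'tsev, apply Theorem~\ref{thm:easy}. If not, then $g$ has no cyclic polymorphism by Proposition~\ref{prop:malt}, and Proposition~\ref{prop:hard} applies.
\end{proof}

\section{Classifying Mal'tsev polynomials}\label{sec:list}

\subsection{The discriminant}
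We start with a necessary condition that holds in every degree.

\begin{thm}\label{thm:disc}
Let $f$ be irreducible of degree $n$, and let $d$ be the greatest common divisor of the coefficients of $f'$. If $|\Delta(f)|\neq d^n$, then $\Pi_f$ is NP-complete. For fixed $n$, equality holds for only finitely many $f$ up to the substitutions $X\mapsto X+k$ with $k\in\Z$.
\end{thm}
\begin{proof}
As $f$ is its own core, we assume that it is Mal'tsev and prove the equality. By Lemma~\ref{lem:blocks} the set $D$ is connected. Since $M(\cdot,a,a)$ is the identity on $D$, Lemma~\ref{lem:twin} shows that $M(\cdot,a,b)$ permutes $D$ for all $a,b\in D$.

Write $R_f^{\otimes2}=\Z[y,z]$. Let $\varphi(X)=M(X,y,z)$, and let $\psi$ be its $(n!-1)$-fold iterate. Comparing functions on $D^2$ and $D^3$ gives $\varphi(y)=z$, as well as $f\circ\varphi=fq$ and $\psi\circ\varphi=X+fs$ for some $q,s\in\Z[y,z][X]$. Differentiating at $X=y$, we get
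\[
f'(z)\varphi'(y)=f'(y)q(y),\qquad\psi'(z)\varphi'(y)=1+f'(y)s(y).
\]
So $f'(z)$ vanishes in $\Z[y,z]/(f'(y))$. This ring is free over $\Z[y]/(f'(y))$ with basis $1,z,\dots,z^{n-1}$. Hence all coefficients of $f'$ lie in $f'(y)\Z[y]$, and this ideal equals $d\Z[y]$. Taking norms gives $|\Delta(f)|=d^n$.

Since $d\mid n$, the last statement follows from Gy\H{o}ry's theorem \cite{Gyo} that there are only finitely many monic integer polynomials of given degree and non-zero discriminant, up to translation.
\end{proof}

\begin{exmp}
If an odd prime $p$ divides $m$, then the cyclotomic polynomial $\Phi_m$ has $v_p(\Delta(\Phi_m))/\deg\Phi_m=v_p(m)-1/(p-1)\notin\Z$. So $\Pi_{\Phi_m}$ is NP-complete whenever $m$ is not a power of $2$.
\end{exmp}

\subsection{Group schemes}
By a \emph{group scheme} we mean a finite flat commutative group scheme over $\Z$. Its closed flat subgroup schemes correspond to the Galois-stable subgroups of its $\Qb$-points. We call a simple group scheme \emph{exotic} if it is not of the form $\Z/p\Z$ or $\mu_p$. We call $n$ \emph{admissible} if it is not divisible by the order of any exotic group scheme.

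A simple group scheme is killed by a prime $p$ and has order $p^h$. It is not exotic if $h=1$, by Tate and Oort \cite{TO}. It is not exotic if $p\leq19$, by work of Abrashkin, Fontaine, and Demb\'el\'e and Schoof \cite{Abr,Fon,DS24}; see also \cite{DS25}. Khare and Wintenberger showed that $h=2$ does not occur \cite{KW}. These results give the following.

\begin{thm}\label{thm:adm}
If $p^3\nmid n$ for all primes $p\geq23$, then $n$ is admissible.
\end{thm}

Our induction will pass through orders that need not be monogenic. So we work with schemes $V=\Spec R$, where $R$ is any non-zero reduced order. We view $R$ as a ring of functions on the finite Galois set $|V|=V(\Qb)$. Morphisms between such schemes are determined by their effect on points. We use two constructions.
\begin{itemize}
\item A non-empty Galois-stable subset of $|V|$ defines a \emph{subscheme}, whose ring consists of the restrictions of functions in $R$. A morphism with image in the subset factors through the subscheme.
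\item A Galois-stable equivalence relation on $|V|$ defines a \emph{quotient}, whose ring $R'$ consists of the functions in $R$ that are constant on classes. Its points are the classes, and a morphism that is constant on classes factors through it. Since $R/R'$ is torsion-free, $R'$ is a direct summand of the $\Z$-module $R$. Hence a product of quotient maps is a quotient map.
\end{itemize}
Two points are congruent modulo $\p$ if the corresponding maps $R\to\Zb$ are. We define connectedness by chains of congruences, as before. It passes to products and images, and a morphism from a connected scheme to a constant scheme is constant.

The next lemma is a standard reordering argument; compare \cite{Fon,Sch03}.

\begin{lem}\label{lem:diag}
A connected group scheme $\bG$ of admissible order is diagonalisable, that is, a product of group schemes $\mu_k$.
\end{lem}
\begin{proof}
We first show that every extension $0\to\Z/p\Z\to\bE\to\mu_q\to0$ with $p,q$ prime splits. For $p\neq q$, use the primary decomposition. For $p=q$, the identity component $\bE^0$ of $\bE_{\Z_p}$ splits the sequence over $\Z_p$. So the field $F$ generated by the points of $\bE$ is unramified over $\Q(\zeta_p)$ at all finite primes. The group $\Gal(F/\Q(\zeta_p))$ embeds equivariantly in $\Hom(\mu_p(\Qb),\Z/p\Z)$, on which Galois acts by the inverse of the cyclotomic character $\omega$.

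For $p\geq5$, Herbrand's theorem \cite[Theorem~6.17]{Was} shows that the $\omega^{-1}$-eigenspace of the $p$-class group of $\Q(\zeta_p)$ vanishes, since $B_2=1/6$ is a $p$-adic unit. For $p\leq3$ the narrow class number is $1$. Thus $F=\Q(\zeta_p)$, and the decomposition group at $p$ is all of $\Gal(F/\Q)$. So the points of $\bE^0$ form a Galois-stable subgroup. Its closure maps isomorphically to $\mu_p$ over $\Z_p$ and over $\Z[1/p]$, and this gives the splitting.

All simple subquotients of $\bG$ are of the form $\Z/p\Z$ or $\mu_p$. By the above we can reorder a composition series to obtain a subgroup scheme $\bG_0$ filtered by $\mu_p$'s, with $\bG/\bG_0$ filtered by $\Z/p\Z$'s. Both $\bG/\bG_0$ and the Cartier dual of $\bG_0$ are \'etale over $\Z$, hence constant by Minkowski's theorem. Connectedness forces $\bG=\bG_0$.
\end{proof}

\subsection{Torsors}
Let $V=\Spec R$ be as above, with a morphism $m\colon V^3\to V$ satisfying $m(x,y,y)=m(y,y,x)=x$. We call an abelian group $H$ of permutations of $|V|$ \emph{central} if it is normalised by the Galois action and
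\[
m(\tau_1x,\tau_2y,\tau_3z)=\tau_1\tau_2^{-1}\tau_3\,m(x,y,z)\qquad(\tau_i\in H,\ x,y,z\in|V|).
\]
A central group acts freely, because $\tau z=m(\tau x,x,z)$ for all $x,z$.

\begin{lem}\label{lem:torsor}
Let $H$ be central, and let $E\subset V^2$ be the subscheme with points $(x,\tau x)$, for $x\in|V|$ and $\tau\in H$. Then $H$ is the group of points of a group scheme $\bH$ acting on $V$, and $(\tau,x)\mapsto(x,\tau x)$ is an isomorphism $\bH\times V\to E$. In particular, if $H$ is transitive, then $V$ is an $\bH$-torsor.
\end{lem}
\begin{proof}
Let $\delta\colon E\to\bH$ be the quotient defined by $\delta(x,\tau x)=\tau$. The morphism $E\times V\to V$ sending $((x,y),z)$ to $m(y,x,z)=\delta(x,y)z$ factors through $\bH\times V$. So the action is a morphism, and $\bH\times V\to E$ has inverse $(x,y)\mapsto(\delta(x,y),x)$. The morphism $(\sigma,\tau,x)\mapsto\delta(\tau x,\sigma x)=\sigma\tau^{-1}$ does not depend on $x$, so it factors through $\bH^2$. The identity of $H$ is a rational point of the finite scheme $\bH$, hence a $\Z$-point. The axioms for a group and an action can be checked on points.
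\end{proof}

\begin{lem}\label{lem:centre}
If $V$ is connected and has more than one point, then there is a non-trivial central group.
\end{lem}
\begin{proof}
The automorphism group of the $\Zb$-algebra $R\otimes\Zb$ acts faithfully on $|V|$, so it is finite. Let $T_\p$ be the normal subgroup of automorphisms that are trivial modulo $\p$. It is a $p$-group, where $p$ is the prime below $\p$. Indeed, if $\tau\in T_\p$ and $\tau^q=1$ with $p\nmid q$, then the linear map $1+\tau+\dots+\tau^{q-1}$ is invertible modulo $\p$, hence injective, and so $\tau=1$. The group $T$ generated by all the $T_\p$ is therefore nilpotent. It is normalised by the Galois action.

Let $t\colon V\times V^k\to V$ be a morphism such that $t(\cdot,\mathbf b)$ is the identity for some $\mathbf b\in|V|^k$. We claim that $t(\cdot,\mathbf b)\in T$ for all $\mathbf b$. Suppose that $\varphi=t(\cdot,\mathbf b)$ lies in $T$, and let $\psi=t(\cdot,\mathbf b')$ with $\mathbf b'\equiv\mathbf b\bmod\p$. As endomorphisms of $R\otimes\Zb$ they are congruent modulo $\p$, so $\det\psi\neq0$. Thus $\psi$ permutes $|V|$, so it has finite order and is an automorphism. Then $\varphi^{-1}\psi\in T_\p$. The claim follows by connectedness.

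In particular, for all points $o,x,y,z$, the group $T$ contains $m(\cdot,y,z)$, $m(x,y,\cdot)$ and
\[
s\colon w\mapsto m\bigl(m(w,o,x),m(w,o,y),m(w,o,z)\bigr).
\]
The first of these sends $y$ to $z$. So $T$ is non-trivial, and so is its centre $H$. For $\tau\in H$, commuting with the first two maps gives
\[
m(\tau x,y,z)=\tau m(x,y,z)=m(x,y,\tau z).
\]
Commuting with $s$ then gives
\[
\tau m(x,y,z)=\tau s(o)=s(\tau o)=m(\tau x,\tau y,\tau z)=\tau^2m(x,\tau y,z).
\]
Hence $H$ is central.
\end{proof}

\begin{prop}\label{prop:torsor}
Suppose that $V$ is connected and that its number of points $n$ is admissible. Then there is a transitive central group whose group scheme is diagonalisable.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By Lemma~\ref{lem:centre} there is a minimal non-trivial central group $H$. Its group scheme $\bH$ is simple of order dividing $n$, so it is $\Z/p\Z$ or $\mu_p$. The morphism $m$ descends to the connected quotient $W=V/H$. By induction $W$ has a transitive central group $G'$ with $\bG'$ diagonalisable. Fix $o\in|V|$. Its image in $W$ gives an isomorphism $W_{\Zb}\cong\bG'_{\Zb}$, under which $m$ becomes $xy^{-1}z$. Hence the identities
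\begin{align*}
m(x_1,x_2,x_3)&=m(x_3,x_2,x_1),\\
m(m(x_1,x_2,x_3),x_4,x_5)&=m(x_1,x_2,m(x_3,x_4,x_5))
\end{align*}
hold in $W$. We show that they hold in $V$.

Take one of them, in $k$ variables. Its two sides define a morphism $V^k\to E$, which we compose with $\delta\colon E\to\bH$ from Lemma~\ref{lem:torsor}. By centrality the result is invariant under $H^k$, so it factors through a morphism $u\colon W^k\to\bH$. If all variables but at most one equal $o$, the identity follows from $m(x,y,y)=m(y,y,x)=x$. So $u$ is trivial at the images of those points.

If $\bH=\Z/p\Z$, then $u$ is constant by connectedness, hence trivial. If $\bH=\mu_p$, then $u$ is a root of unity in the coordinate ring of $W^k_{\Zb}$. This is the group ring $\Zb[\Lambda]$, where $\Lambda$ is the character group of $(G')^k$. We recall Higman's argument \cite{Hig} that such a unit is a constant times a character. Write $u=\sum_\lambda c_\lambda\lambda$. Parseval's identity gives $\sum_\lambda|c_\lambda|^2=1$ in every complex embedding. A non-zero $c_\lambda$ has absolute value at least $1$ in some embedding, so the other coefficients vanish. Now $u$ is trivial on each of the $k$ factors of $(G')^k$, so both the constant and the character are trivial.

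Thus both identities hold in $V$. They imply that $x+y=m(x,o,y)$ makes $|V|$ an abelian group, with $-x=m(o,x,o)$ and $m(x,y,z)=x-y+z$. The translations are the maps $m(\cdot,y,z)$, and they form a transitive central group. Its group scheme has order $n$ and is an image of $V^2$, hence connected. It is diagonalisable by Lemma~\ref{lem:diag}.
\end{proof}

\begin{thm}\label{thm:list}
Let $f$ be separable of degree $n$.
\begin{enumerate}
\item Suppose that $1,\dots,n$ are admissible. Then $\Pi_f\in\P$ if $f\sim X^{2^r}+1$ for some $r\geq0$, and $\Pi_f$ is NP-complete otherwise.
\item Suppose that $f$ is irreducible and $n$ is admissible. Then $\Pi_f\in\P$ if $f=(X+k)^{2^r}+1$ with $k\in\Z$ and $r\geq0$, and $\Pi_f$ is NP-complete otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
The listed cases are in $\P$, since $X^{2^r}+1$ is Mal'tsev. By Theorem~\ref{thm:dich} it remains to show that $f$ is listed if it has a Mal'tsev core $g$.

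First let $h$ be a Mal'tsev polynomial with a single block and admissible degree $e$. By Proposition~\ref{prop:torsor}, $\Spec R_h$ is a torsor under some $\mu_{e_1}\times\dots\times\mu_{e_j}$ with $1<e_1\mid\dots\mid e_j$. If $j\geq1$ and $p\mid e_1$, then its fibre over $\overline{\F}_p$ has tangent spaces of dimension $j$. This fibre embeds in the affine line, so $j\leq1$ and the group is $\mu_e$. Kummer theory gives $H^1_{\mathrm{fppf}}(\Spec\Z,\mu_e)=\Z^*/(\Z^*)^e$, and therefore
\begin{equation}\label{eq:kummer}
R_h\cong\Z[X]/(X^e\pm1).
\end{equation}

For (1), write $R_g\cong\prod_iR_{g_i}$ as in Lemma~\ref{lem:blocks}. By that lemma each $g_i$ is Mal'tsev, so \eqref{eq:kummer} applies to it. We have $X^e-1\sim X+1$, and $X^e+1\sim X^{2^r}+1$ when $e/2^r$ is an odd integer. So $g_i\sim X^{2^{r_i}}+1$ for some $r_i$. Let $r$ be the least $r_i$. Then $X^{2^r}+1$ has a root in every $R_{g_i}$, and $g$ has a root in $\Z[X]/(X^{2^r}+1)$. Hence $f\sim g\sim X^{2^r}+1$.

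For (2), we have $g=f$, and \eqref{eq:kummer} applies to $f$. As $R_f$ is a domain, $n$ is a power of $2$ and $R_f\cong\Z[\zeta]$, with $\zeta$ a primitive $2n$-th root of unity. By Robertson's theorem \cite{Rob}, every generator of this ring is the sum of an integer and a primitive $2n$-th root of unity. So $f=(X+k)^n+1$.
\end{proof}

Together with Theorem~\ref{thm:adm}, this proves Theorem~\ref{in:list}.

\section{Undecidability and non-separable cores}\label{sec:htp}

For a number field $K$ and $N\geq1$, let $\O_{K,N}$ be the ring of elements of $K$ that are integral at all primes dividing $N$. Finitely many elements of this ring always have a common denominator $b\in\Z_{>0}$ with $b\equiv1\bmod N$. The next lemma, and the graded algebra in the proposition after it, extend the construction for $(X^2+1)^2$ in \cite[Section~7]{Spe}.

\begin{lem}\label{lem:promise}
Fix $K$ and $N$. From a system $P$ of polynomial equations over $K$ one can compute a system $P'$ of equations of degree at most $2$ with the following properties. If $P$ is solvable in $K$, then $P'$ is solvable in $\O_{K,N}$. If $P'$ is solvable in $K$, then so is $P$.
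\end{lem}
\begin{proof}
Choose a prime $c\equiv1\bmod8N$ that is unramified in $K$. It is a square modulo every power of $N$, but not a square in $K$. Substitute $x_i=y_i/(w^2-c)$ in $P$ and clear denominators. A solution of the new system in $K$ gives a solution of $P$. Conversely, given a solution of $P$, choose $w\in\Z$ with $w^2-c$ divisible by a high power of $N$; then all $y_i$ lie in $\O_{K,N}$. Finally, lower the degree by introducing new variables for products of two variables.
\end{proof}

\begin{prop}\label{prop:lower}
Let $f$ be minimal, and let $K=\Q(\alpha)$, where $\alpha$ is a root of $f$ of multiplicity $e\geq2$. Then there is a computable many-one reduction from $\HTP(K)$ to $\Pi_f$.
\end{prop}
\begin{proof}
Write $R_f\otimes\Q=K[\varepsilon]/(\varepsilon^e)\times R'$, with $X$ corresponding to $(\alpha+\varepsilon,x')$. Choose $N\geq1$ with $(N\varepsilon,0)\in R_f$. Given $P$, let $P'$ be as in Lemma~\ref{lem:promise}, say in $s$ variables. Homogenise its equations with an extra variable $b_0$ to forms $q_j(b_0,\dots,b_s)$ of degree exactly $e$.

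As $K$ has characteristic $0$, there are $K$-linear functionals $\ell_j$ on the forms of degree $e$ in $K[v_0,\dots,v_s]$ such that
\[
\ell_j\bigl((b_0v_0+\dots+b_sv_s)^e\bigr)=q_j(b)\qquad\text{for all }b\in K^{s+1}.
\]
Let $E$ be the quotient of $K[v_0,\dots,v_s]$ by $\bigcap_j\ker\ell_j$ and all forms of degree greater than $e$. This is a local $K$-algebra. An element $\nu$ of its maximal ideal with linear part $\sum_ib_iv_i$ satisfies $\nu^e=0$ exactly when all $q_j(b)$ vanish. Let $\pi\colon E\to K[\varepsilon]/(\varepsilon^e)$ be the $K$-algebra map sending $v_0$ to $\varepsilon$ and the other $v_i$ to $0$.

Let $A\subset E\times R'$ be the subring generated by
\[
\xi=(\alpha+v_0,x'),\qquad(Nv_0,0),\qquad\O_Kv_i\times\{0\}\quad(1\leq i\leq s).
\]
It is generated by finitely many integral elements, so it is an order, and it is computable from $P$. The map $\pi\times\mathrm{id}$ sends $A$ into $R_f$.

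Suppose that $P$ is solvable. Clearing denominators in a solution of $P'$ over $\O_{K,N}$ gives a common zero $b\in\O_K^{s+1}$ of the $q_j$ with $b_0\in1+N\Z$. Then $(\alpha+\sum_ib_iv_i,x')$ lies in $A$ and is a root of $f$.

Conversely, let $y\in Z_A(f)$ have first component $\beta+\nu$, with $\beta\in K$ and $\nu$ nilpotent with linear part $\sum_ib_iv_i$. Let $\bar y$ be its image in $R_f$. By minimality, $X\mapsto\bar y$ is an automorphism of $R_f\otimes\Q$. So $\beta+b_0\varepsilon$ generates $K[\varepsilon]/(\varepsilon^2)$ over $\Q$, and $b_0\neq0$. The automorphism also identifies the local factor belonging to the root $\beta$ with $K[\varepsilon]/(\varepsilon^e)$, so $\beta$ has multiplicity exactly $e$. Hence $0=f(\beta+\nu)$ is a unit times $\nu^e$. All $q_j(b)$ therefore vanish, and $(b_i/b_0)_{i\geq1}$ solves $P'$.
\end{proof}

For the converse we use a result of Park \cite[Proposition~2.3]{Par}, which extends one of Poonen. Take a quaternion algebra over a number field $F$ that is split at all real places. Then the sums of two reduced traces of elements of reduced norm $1$ are exactly the elements of $F$ that are integral at all ramified primes. Given $F$ and $N$, a search using Hilbert symbols finds such an algebra that ramifies at all primes dividing $N$. So we can compute an existential definition over $F$ of a set $\Omega$ with $\O_F\subset\Omega\subset\O_{F,N}$.

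\begin{thm}\label{thm:htp}
Suppose that $f$ has a non-separable core $g$, and let $K_1,\dots,K_s$ be the number fields defined by the repeated irreducible factors of $g$. Then each $\HTP(K_i)$ reduces to $\Pi_f$, and $\Pi_f$ is decidable with oracles for $\HTP(K_1),\dots,\HTP(K_s)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:core} we may assume that $f=g$ is minimal. The first statement is then Proposition~\ref{prop:lower}.

Let $A$ be an order. Decompose $A\otimes\Q$ into local algebras $F_j\oplus\m_j$, with $F_j$ a number field and $\m_j$ the maximal ideal \cite{LS18}. The roots of $f$ in $A\otimes\Q$ are the elements $\beta+\nu$ such that, for all $j$, we have $\beta_j\in Z_{F_j}(f)$, $\nu_j\in\m_j$ and $\nu_j^{e_j}=0$. Here $e_j$ is the multiplicity of $\beta_j$. Choose an $F_j$-basis of $\m_j$ whose $\O_{F_j}$-span $\Lambda_j$ lies in $A$. For each of the finitely many $\beta$, the nilpotent $\nu$ with $\beta+\nu\in A$ form a computable finite union of cosets of $\bigoplus_j\Lambda_j$. So it suffices to decide, for one $j$ and a given $\kappa\in\m_j$, whether some $\nu\in\kappa+\Lambda_j$ has $\nu^{e_j}=0$.

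For $e_j=1$ this asks whether $\kappa\in\Lambda_j$. For $e_j\geq2$, choose $N\geq1$ with $N\kappa\in\Lambda_j$. If $\nu=\kappa+\lambda/b$ satisfies $\nu^{e_j}=0$, with $\lambda\in\Lambda_j$ and $b\equiv1\bmod N$, then so does $b\nu\in\kappa+\Lambda_j$. So the answer is unchanged if we let the coordinates of $\nu-\kappa$ range over the set $\Omega$ above. The question is now whether a computable system of equations has a solution in $F_j$. This field contains $\Q(\beta_j)$, which is isomorphic to some $K_i$. Expanding in a basis of $F_j$ over that subfield gives an instance of $\HTP(K_i)$.
\end{proof}

\begin{exmp}
Let $h$ be monic and irreducible of degree at least $2$, and let $e\geq2$. We claim that $h$ has no root in $R_{h^2}$. A root would give a homomorphism $R_h\to R_{h^2}$, whose composite with the projection to $R_h$ has finite order. Adjusting by this automorphism, we would get a root of the form $X+ht$. Then $1+h't\equiv0\bmod h$, so $\Delta(h)=\pm1$, contrary to Minkowski's theorem. Hence the core of $h^e$ is not separable, and $\Pi_{h^e}$ is Turing equivalent to $\HTP(\Q[X]/(h))$. In particular, the hypothesis in Spelier's undecidability theorem for $(X^2+1)^2$ is also necessary.
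\end{exmp}

\begin{thebibliography}{BBBKZ24}

\bibitem[Abr87]{Abr} V.~A. Abrashkin, \emph{Galois modules of group schemes of period $p$ over the ring of Witt vectors}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

\bibitem[BBBKZ24]{BBBKZ} L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik and D.~Zhuk, \emph{Unifying the three algebraic approaches to the CSP via minimal Taylor algebras}, TheoretiCS (2024), Article 14.

\bibitem[BBKO21]{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al, \emph{Algebraic approach to promise constraint satisfaction}, J. ACM 68 (2021).

\bibitem[BK12]{BK} L.~Barto and M.~Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. 8 (2012).

\bibitem[BKS15]{BKS} L.~Barto, M.~Kozik and D.~Stanovsk\'y, \emph{Mal'tsev conditions, lack of absorption, and solvability}, Algebra Universalis 74 (2015).

\bibitem[BB26]{BB} M.~Bhargava and A.~Burungale, \emph{Hilbert's tenth problem over totally real number fields}, arXiv:2612.08971.

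\bibitem[BD06]{BD} A.~Bulatov and V.~Dalmau, \emph{A simple algorithm for Mal'tsev constraints}, SIAM J. Comput. 36 (2006).

\bibitem[BJ01]{BJ} A.~Bulatov and P.~Jeavons, \emph{Algebraic structures in combinatorial problems}, Technical Report MATH-AL-4-2001, TU Dresden, 2001.

\bibitem[BJK05]{BJK} A.~Bulatov, P.~Jeavons and A.~Krokhin, \emph{Classifying the complexity of constraints using finite algebras}, SIAM J. Comput. 34 (2005).

\bibitem[DS24]{DS24} L.~Demb\'el\'e and R.~Schoof, \emph{Finite flat group schemes over $\Z$ killed by $19$}, J. Number Theory (2024).

\bibitem[DS25]{DS25} L.~Demb\'el\'e and R.~Schoof, \emph{GRH and finite flat group schemes over $\Z$}, J. Th\'eor. Nombres Bordeaux 37 (2025), 569--578.

\bibitem[Fon85]{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).

\bibitem[Gy\H{o}73]{Gyo} K.~Gy\H{o}ry, \emph{Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e}, Acta Arith. 23 (1973).

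\bibitem[Hig40]{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) 46 (1940).

\bibitem[HM88]{HM} D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem[KW09]{KW} C.~Khare and J.-P. Wintenberger, \emph{On Serre's conjecture for $2$-dimensional mod $p$ representations of $\Gal(\Qb/\Q)$}, Ann. of Math. 169 (2009).

\bibitem[Len83]{Len} A.~K. Lenstra, \emph{Factoring polynomials over algebraic number fields}, EUROCAL 1983, Lecture Notes in Comput. Sci. 162.

\bibitem[LS17]{LS17} H.~W. Lenstra and A.~Silverberg, \emph{Roots of unity in orders}, Found. Comput. Math. 17 (2017).

\bibitem[LS18]{LS18} H.~W. Lenstra and A.~Silverberg, \emph{Algorithms for commutative algebras over the rational numbers}, Found. Comput. Math. 18 (2018).

\bibitem[Par13]{Par} J.~Park, \emph{A universal first-order formula defining the ring of integers in a number field}, Math. Res. Lett. 20 (2013).

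\bibitem[Rob01]{Rob} L.~Robertson, \emph{Power bases for $2$-power cyclotomic fields}, J. Number Theory 88 (2001).

\bibitem[Sch78]{Sch78} T.~J. Schaefer, \emph{The complexity of satisfiability problems}, STOC 1978.

\bibitem[Sch03]{Sch03} R.~Schoof, \emph{Abelian varieties over cyclotomic fields with good reduction everywhere}, Math. Ann. 325 (2003).

\bibitem[Spe21]{Spe} P.~Spelier, \emph{The complexity of root-finding in orders}, arXiv:2101.06165.

\bibitem[TO70]{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970).

\bibitem[Was97]{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
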